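\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Fr}{\mathbf{F}}
\newcommand{\Ve}{\mathbf{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\ed}{ed}
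\newcommand{\eds}{\ed^{\mathrm{sep}}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\title[Separable compressions of unipotent group schemes]{Separable compressions of unipotent group schemes and the conjectures of Ledet and Tossici}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$. Ledet's conjecture says that $\Z/p^n$ has essential dimension $n$. Tossici's conjecture extends it: the essential dimension of a finite commutative unipotent group scheme $G$ should be at least the nilpotency order $n_V(G)$ of its Verschiebung. We prove both conjectures for separable compressions, in every dimension, when $p$ exceeds an explicit function of the dimension. In fact we find the exact value: the smallest separable compression of $G$ has the dimension of the smallest smooth connected unipotent group containing $G$. For ordinary essential dimension, and the same range of $p$, we deduce that $\ed_k(G)=\dim\Lie G$ if and only if $G$ lies in a smooth connected unipotent group of that dimension. This proves Tossici's conjecture whenever $n_V(G)\le\dim\Lie G+1$. The main step uses the Cartier operator to construct, on any separable compression, an equivariant fibration with fibres of bounded degree. Inseparable compressions and small primes are not covered.
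\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $k$ of characteristic $p>0$. A cyclic extension of degree $p^n$ is given by a Witt vector of length $n$, and Ledet \cite{Le04} conjectured that none of these $n$ parameters can be saved: $\ed_k(\Z/p^n)=n$. Tossici \cite[Conj.~1.4]{To} proposed, for every finite commutative unipotent group scheme $G$, the inequality
\[
\ed_k(G)\ \ge\ n_V(G):=\min\{n:\Ve^n=0\text{ on }G\},
\]
where $\Ve$ is the Verschiebung. Two kinds of evidence are available. The bound $\ed_k(G)\ge\dim\Lie G$ of Tossici and Vistoli \cite{TV} covers the groups with $n_V(G)\le\dim\Lie G$. L\"uroth's theorem leads to the classification of groups of essential dimension one \cite{Le07,Fa}, which deals with $n_V(G)=2$. The usual methods, which tolerate extensions of degree prime to $p$, give nothing beyond $1$ for $\Z/p^n$ \cite{RV}. Shukla \cite{Sh} has recently computed the degree of the extension needed to reduce the generic $\Z/p^n$-torsor to one parameter, and he explains in \cite[\S8.2]{Sh} why his argument stops at curves. In this paper we give an argument that works in all dimensions and for non-reduced groups, provided the compression is separable and $p$ is large.

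\subsection*{Results}
The lower bound. Call a compression of the generic $G$-torsor \emph{separable} if the corresponding extension of function fields is separable, and let $\eds_k(G)\ge\ed_k(G)$ be the least dimension of such a compression (Definition~\ref{def:comp}). The \emph{additive length} $\ell(G)$ of a finite unipotent group scheme is the least length of a chain $G=G_0\supseteq\dots\supseteq G_n=1$ in which each $G_{i+1}$ is the kernel of a homomorphism $G_i\to\Ga$. Put
\[
N(d):=(d+2)^{5d\,2^d}.
\]

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:introA}
Let $G$ be a finite unipotent group scheme and let $p>N(d)$. If $G$ has a separable compression of dimension $d$, then $\ell(G)\le d$.
\end{theorem}

For commutative $G$ we have $\ell(G)\ge n_V(G)$, and $\ell(G)$ is the least dimension of a smooth connected unipotent group containing $G$ (Proposition~\ref{prop:envelope}). Such a group is itself a separable compression, so the bound is attained.

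\begin{theorem}[Theorem~\ref{thm:LT}]\label{thm:introB}
Let $n\ge1$ and $p>N(n-1)$, and let $G$ be a finite commutative unipotent group scheme. If $n_V(G)\ge n$, then $\eds_k(G)\ge n$. If $\ell(G)\le n$, then $\eds_k(G)=\ell(G)$. In particular $\eds_k(\Z/p^n)=n$.
\end{theorem}

Ordinary essential dimension. A compression of dimension $\dim\Lie G$ is automatically separable. So the next statement has no separability hypothesis.

\begin{theorem}[Theorem~\ref{thm:Lie}]\label{thm:introC}
Let $G$ be a finite commutative unipotent group scheme, let $r=\dim\Lie G$, and let $p>N(r)$. Then $\ed_k(G)=r$ if and only if $G$ embeds in a smooth connected unipotent group of dimension $r$. In particular Tossici's conjecture holds for $G$ if $n_V(G)\le r+1$.
\end{theorem}

Table~\ref{tab:values} lists some of the resulting values.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lccl@{}}
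\toprule
$G$ & $\dim\Lie G$ & $n_V(G)=\ell(G)$ & conclusion\\
\midrule
$\Z/p^n$ & $0$ & $n$ & $\eds_k(G)=n$\\
$\ker\Fr^n$ on a supersingular elliptic curve & $1$ & $n$ & $\eds_k(G)=n$\\
$\ker(\Fr-\Ve^{n-1})$ on $W_n$ & $n-1$ & $n$ & $\ed_k(G)=\eds_k(G)=n$\\
$\Z/p^n\times W_{n-1}[\Fr]$ & $n-1$ & $n$ & $\ed_k(G)=\eds_k(G)=n$\\
\bottomrule
\end{tabular}
\caption{Values for $n\ge2$ and $p>N(n-1)$. Here $W_n$ is the group of Witt vectors of length $n$ and $\Fr$ is the Frobenius.}\label{tab:values}
\end{table}

The method. A separable compression $X$ is dominated by a projective space with a linear action, and the canonical class $K_X$ has negative degree there. Among the invariant divisors $H\ge K_X$ whose sections separate tangent vectors at a general point we choose one of least degree. Minimality prevents $K_X+H$ from separating tangent vectors. By Frobenius adjunction, sections vanishing to high order at a general point must then vanish along a positive-dimensional subvariety. The inequality $H\ge K_X$ lets the Cartier operator carry high vanishing from one point of this subvariety to all the others. It follows that these subvarieties are the fibres of a fibration, and we bound their degree and their multiplicity in terms of $\dim X$ (Theorem~\ref{thm:fib}). For large $p$ the fibration is therefore separable and equivariant, and the stabiliser of a fibre acts through a connected unipotent group. Induction on the base finishes the proof. Neither resolution of singularities nor the minimal model program is used.

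Earlier work. For $\Z/p^3$ the separable case follows, for every $p$, from Zariski's rationality criterion \cite{Za} and Dolgachev's theorem that the plane Cremona group has no element of order $p^3$ \cite{Do}. In characteristic $0$, Reichstein \cite{Re} derived lower bounds for essential dimension from the Jordan property of birational automorphism groups \cite{PS,Bi}; for recent boundedness results on threefolds in large characteristic see \cite{Ji}. No statement about birational actions alone can give Theorem~\ref{thm:introB} for infinitesimal $G$. Indeed, Gouthier \cite{Go} shows that the groups in the second row of Table~\ref{tab:values} act birationally and generically freely on $\PP^1$, for every $n$.

Several ingredients are borrowed. Descent by adjunction goes back to Castelnuovo and Enriques. Lemma~\ref{lem:interp} is a variant of the Frobenius criterion of Musta\c{t}\u{a} and Schwede \cite{MS}. Extracting a fibration from base loci of highly singular sections is the strategy of \cite{EKL,HK} and of Philippon's zero estimates \cite{Ph}; where those papers differentiate, we use a finite-dimensional space closed under Cartier operators, as in the geometric proof of Christol's theorem \cite{Br}. Lemma~\ref{lem:exp} uses Nori's truncated exponential \cite{No}.

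\begin{remark}\label{rem:short}
These results fall short of the two conjectures in two respects. They need $p$ large in terms of the dimension. And, apart from Theorem~\ref{thm:introC}, they do not exclude inseparable compressions; in particular they give no new lower bound for $\ed_k(\Z/p^n)$ itself. Remark~\ref{rem:where} records where each hypothesis enters.
\end{remark}

Roadmap. Section~\ref{sec:bg} fixes conventions and proves the upper bound. Section~\ref{sec:min} chooses the minimal divisor. Section~\ref{sec:cartier} derives an interpolation lemma and a propagation lemma from the Cartier operator. Section~\ref{sec:fib} constructs the fibration, and Section~\ref{sec:lower} proves Theorem~\ref{thm:introA}. Section~\ref{sec:LT} proves Theorems~\ref{thm:introB} and~\ref{thm:introC}. Section~\ref{sec:questions} collects open questions.

\section{Group schemes and separable compressions}\label{sec:bg}

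Throughout, $G$ is a finite unipotent group scheme over $k$. Unadorned tensor products, differentials and transcendence degrees are taken over $k$, and all subfields contain $k$.

\subsection{Actions and the generic torsor}
An action of $G$ on a $k$-vector space is a comodule structure over $k[G]$, and a \emph{stable} subspace is a subcomodule. Intersections of stable subspaces are stable, and so are their products inside an algebra on which $G$ acts. Let $V$ be a generically free representation of $G$, and put $L=k(V)$ and $K=L^G$. Then $\Spec L\to\Spec K$ is the generic $G$-torsor. We use the following standard facts \cite{DG}.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item Every nonzero $G$-module has a nonzero invariant vector. In particular a stable line consists of invariants.
\item If $G$ acts on a domain, every nonzero element divides a nonzero invariant, namely a large $p$-power of the product of its $G(k)$-conjugates. So the action extends to the fraction field.
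\item If $Y$ is an $L$-vector space with a semilinear $G$-action, then $Y=Y^G\otimes_KL$. The stable $L$-subspaces of $Y$ are exactly those defined over $K$.
\end{enumerate}

\begin{definition}\label{def:comp}
A \emph{compression} of $G$ is a stable subfield $E\subseteq L=k(V)$, for some generically free $V$, such that $\Spec E\to\Spec E^G$ is a $G$-torsor. Its dimension is $\trdeg E$. It is \emph{separable} if $L/E$ is separable, that is, if $L\otimes_E\Omega^1_E\to\Omega^1_L$ is injective. The least dimension of a compression is $\ed_k(G)$. We write $\eds_k(G)$ for the least dimension of a separable compression.
\end{definition}

\subsection{Additive length and the upper bound}

\begin{definition}\label{def:length}
An \emph{additive chain} of length $n$ from a group scheme $G_0$ to a subgroup scheme $G_n$ is a chain $G_0\supseteq\dots\supseteq G_n$ in which each $G_{i+1}$ is the kernel of a homomorphism $G_i\to\Ga$. We let $\ell(G)$ be the least length of an additive chain from $G$ to $1$.
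\end{definition}

\begin{proposition}[connected envelopes]\label{prop:envelope}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $G$ is contained in a smooth connected unipotent group $U$, then $\ell(G)\le\dim U$, and $k(U)$ is a separable compression of $G$.
\item If $G$ is commutative, it is contained in such a group of dimension $\ell(G)$. Moreover $n_V(G)\le\ell(G)$ and $\eds_k(G)\le\ell(G)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $n=\dim U$. Intersecting $G$ with a central series of $U$ with factors $\Ga$ gives an additive chain of length $n$. Since $H^1(K,U)=1$, there is a rational map $\phi\colon V\dashrightarrow U$ which is equivariant for left translation. Identify the variety $U$ with $k^n$, and regard $k^n$ as a trivial representation. The map $(v,u)\mapsto(v,\phi(v)u)$ is an equivariant birational map from $V\oplus k^n$ to $V\times U$. So $k(U)$ is a stable subfield of $k(V\oplus k^n)$, and the latter is purely transcendental over it.

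(b) Let $n=\ell(G)$ and fix an additive chain $(G_i)$ of this length. The Verschiebung of $\Ga$ is zero, so $\Ve^n=0$ on $G$.

Let $\mathbb D$ be the Dieudonn\'e ring of $k$. The Dieudonn\'e functor $\mathbb M$ is an exact anti-equivalence from commutative unipotent algebraic groups to finitely generated $\mathbb D$-modules killed by a power of $\Ve$, and $\mathbb M(\Ga)=\mathbb D/\mathbb D\Ve$ \cite[V, \S1]{DG}. The modules $\mathbb M(G/G_i)$ filter $\mathbb M(G)$, and the successive quotients are quotients of $\mathbb D/\mathbb D\Ve$. Hence $\mathbb M(G)$ has generators $m_1,\dots,m_n$ satisfying relations $\Ve m_i=\sum_{j<i}a_{ij}m_j$. The module presented by these relations alone surjects onto $\mathbb M(G)$. As $\mathbb D$ is a domain, it is an iterated extension of $n$ copies of $\mathbb D/\mathbb D\Ve$. It therefore corresponds to a group $U\supseteq G$ which is an iterated extension of $n$ copies of $\Ga$. Now apply (a).
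\end{proof}

\subsection{The Cartier operator}

\begin{fact}[{\cite[Thm.~7.2]{Ka}}]\label{fact:cartier}
On a smooth $k$-variety, and on its function field, the Cartier operator $C$ maps closed regular $d$-forms to regular $d$-forms. It is additive, commutes with pull-back, and satisfies $C(f^p\eta)=fC(\eta)$.

Let $y_1,\dots,y_d$ be a separating transcendence basis of a finitely generated field $E$, and put $dy=dy_1\wedge\dots\wedge dy_d$. Let $q$ be a power of $p$ and let $C_q$ be the $(\log_pq)$-th iterate of $C$. Every $f\in E$ has a unique expansion $f=\sum_If_I^qy^I$ with $I\in\{0,\dots,q-1\}^d$, and
\begin{equation}\label{eq:components}
f_I\,dy=C_q\Bigl(f\prod_{i=1}^dy_i^{\,q-1-I_i}\,dy\Bigr).
\end{equation}
In particular $C_q$ is surjective on $\Omega_E^d$.
\end{fact}

\section{Riemann--Roch spaces and a minimal divisor}\label{sec:min}

\begin{setup}\label{setup:E}
Until the end of Section~\ref{sec:fib}, $E\subseteq L$ is a stable subfield such that $L/E$ is separable and $d:=\trdeg E\ge1$. We do not assume that $E$ is a compression. By separability, the one-dimensional $E$-space $\omega:=\Omega_E^d$ is a subspace of $\Omega_L^d$. Let $\PP=\PP(V\oplus k)$, with function field $L$ and homogeneous coordinate ring $S$. By a \emph{homogeneous function} we mean a quotient of two nonzero homogeneous elements of $S$. For a homogeneous function $h$ put
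\[
\cL(h)=\{f\in E:hf\in S\},\qquad
\omega(h)=\{\eta\in\omega:h\eta\in H^0(\PP,\Omega^d_\PP(\deg h))\}.
\]
These are finite-dimensional $k$-spaces. They are stable if $h$ is invariant, and $\cL(h)=0$ if $\deg h<0$.
\end{setup}

Homogeneous functions play the role of divisors, written multiplicatively. The function $\kappa$ in the next lemma is the canonical divisor.

\begin{lemma}\label{lem:canonical}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There are a nonzero $\eta_0\in\omega$ and an invariant homogeneous function $\kappa$ with $\deg\kappa<0$ such that $\omega(h)=\cL(\kappa h)\,\eta_0$ for all $h$.
\item $C(\omega(h^p))\subseteq\omega(h)$ for all $h$.
\item If $1,y_1,\dots,y_d\in\cL(h)$, then $dy\in\omega(h^{d+1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose a nonzero invariant $\eta_0\in\omega$ by (G1). For a prime divisor $P$ of $\PP$ with equation $\pi_P$, let $v_P$ be the order along $P$ of $\eta_0$, viewed as a rational section of the vector bundle $\Omega^d_\PP$. Put $\kappa=\prod_P\pi_P^{v_P}$. Regularity can be tested in codimension one, so $h\eta_0$ is regular if and only if $\kappa h\in S$. This gives the formula for $\omega(h)$.

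The bundle $\Omega_\PP^d(-\deg\kappa)$ has the nonzero section $\kappa^{-1}\eta_0$. By the Euler sequence $\Omega^d_\PP$ embeds in a sum of copies of $\cO(-d)$, so $\deg\kappa<0$. Finally, $k\kappa^{-1}$ is the space of those $h$ of degree $-\deg\kappa$ for which $h\eta_0$ is regular. It is a stable line, so $\kappa$ is invariant.

(b) Let $\eta\in\omega(h^p)$, let $w\in S$ be a nonzero linear form, and put $\phi=h/w^{\deg h}\in L$. The form $\phi^p\eta$ is regular on $\{w\ne0\}$. It is closed, because $\eta$ has top degree on $E$. So $C(\phi^p\eta)=\phi\,C(\eta)$ is regular on $\{w\neq0\}$. Also $C(\eta)\in\omega$, as $C$ commutes with the inclusion $E\subseteq L$.

(c) Put $s_0=h$ and $s_i=hy_i$. After dehomogenising on any standard chart,
\[
h^{d+1}dy=\sum_{i=0}^d(-1)^is_i\,ds_0\wedge\dots\wedge\widehat{ds_i}\wedge\dots\wedge ds_d ,
\]
which is regular.
\end{proof}

Call $h$ \emph{separating} if the differentials of the ratios of elements of $\cL(h)$ span $\Omega^1_E$. This property is unchanged when $h$ is multiplied by an element of $E^\times$.

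\begin{proposition}[the minimal divisor]\label{prop:min}
There are an invariant homogeneous $h\in S$, a separating transcendence basis $y_1,\dots,y_d$ of $E$ and a nonzero $\eta\in\omega$ such that the spaces $R_m=\cL(h^m)$ and $\omega_m=\omega(h^m)$, $m\ge0$, have the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R_m$ is stable, $R_mR_n\subseteq R_{m+n}$ and $R_m\omega_n\subseteq\omega_{m+n}$.
\item $1,y_1,\dots,y_d\in R_1$ and $dy\in\omega_{d+1}$. The fraction field of $\bigcup_mR_m$ is $E$.
\item $C_q(\omega_{qm})\subseteq\omega_m$ for every power $q$ of $p$.
\item $\omega_m\subseteq R_{m+1}\,\eta$.
\item The differentials of the ratios of elements of $\omega_1$ do not span $\Omega^1_E$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal A$ be the set of invariant separating $h$ with $\cL(h/\kappa)\ne0$. We first check that it is not empty. Take any separating transcendence basis $y'$. By (G2) there is an invariant homogeneous $h_0\in S$ with $y'_i\in\cL(h_0)$ for all $i$. By Lemma~\ref{lem:canonical}, the space $\omega(h_0^{d+2})=\cL(\kappa h_0^{d+2})\eta_0$ contains $dy'$ and all $y'_i\,dy'$. So $\kappa h_0^{d+2}\in\mathcal A$.

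Elements of $\mathcal A$ have non-negative degree; let $h\in\mathcal A$ have least degree. By (G1) we may multiply $h$ by a nonzero invariant element of $\cL(h)$, and so assume $h\in S$. Then $1\in\cL(h)$. As $h$ is separating, the differentials of the elements of $\cL(h)$ span $\Omega_E^1$, so $\cL(h)$ contains a separating transcendence basis $y$.

Part (a) is clear, and (c) and the first sentence of (b) follow from Lemma~\ref{lem:canonical}. For $f\in E$ there is a nonzero $P\in k[y]$ such that $Pf$ is integral over $k[y]$. Then $Pf$ lies in the normal ring $S[1/h]$, hence in some $R_m$. This completes (b).

For (d), choose $0\ne u\in\cL(h/\kappa)$ and put $\eta=\eta_0/u$. Then $u\cL(\kappa h^m)\subseteq R_{m+1}$, as required. If (e) failed, $\kappa h$ would be separating. Since $\cL(h)\ne0$, it would be an element of $\mathcal A$ of smaller degree than $h$.
\end{proof}

We keep these data from now on. Note that $R_m$ and $\omega_m$ increase with $m$.

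\section{Two consequences of the Cartier operator}\label{sec:cartier}

\begin{setup}\label{setup:X}
Fix an algebraically closed field $F\supseteq L$ of countably infinite transcendence degree over $k$. Put $A=E\otimes F$ and $X=\Spec A$. The ring $A$ is a localisation of the coordinate ring of a smooth $d$-dimensional $F$-variety. A \emph{point} of $X$ will always mean an $F$-point, that is, a $k$-embedding $E\to F$. Its local ring is regular of dimension $d$; we write $\fm_x\subset A$ for the ideal of a point $x$ and $\ord_x$ for the order of vanishing there. The following will be used without comment.
\begin{itemize}
\item Nonzero elements of $E$ are units of $A$.
\item $\Aut(F/k)$ acts transitively on the points.
\item The points are dense in every irreducible closed subset $Z\subseteq X$. Indeed, $Z$ and any given proper closed subset of it are defined over a subfield $F_0$ of finite transcendence degree, and the function field of $Z$ over $F_0$ embeds in $F$ over $F_0$.
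\end{itemize}
Since $F$ is perfect, Fact~\ref{fact:cartier} holds for $A$ in place of $E$, with $C(\beta\otimes a)=C(\beta)\otimes a^{1/p}$. Parts (a), (c) and (d) of Proposition~\ref{prop:min} extend to the spaces $R_m\otimes F$ and $\omega_m\otimes F$.
\end{setup}

For an ideal $\fb\subseteq A$ let $\fb^{[q]}$ be the ideal generated by the $q$-th powers of its elements. Comparing exponents of monomials in local parameters gives
\begin{equation}\label{eq:pigeon}
\fm_x^{(t+d-1)q}\subseteq(\fm_x^t)^{[q]}\qquad(t\ge1).
\end{equation}

\begin{lemma}[interpolation]\label{lem:interp}
Let $\Phi\subset X$ be a finite subscheme supported at points, with ideal $\fb$. Let $s_1,\dots,s_d\in R_m\otimes F$ form a system of parameters at each point of $\Phi$. Suppose that $\lambda>0$ satisfies $s_i^{\lceil\lambda q\rceil}\in\fb^{[q]}$ for all $i$ and all powers $q$ of $p$. Then for every integer $n>\lambda dm$ the restriction maps
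\[
\omega_n\otimes F\to(\omega\otimes F)|_\Phi\qquad\text{and}\qquad R_{n+1}\otimes F\to A/\fb
\]
are surjective.
\end{lemma}
\begin{proof}
Let $\cO$ be the product of the local rings of $X$ at the points of $\Phi$. The $F$-space $\cO/(s_1,\dots,s_d)$ is spanned by a finite set $B\subset E$. Hence, for $a=\lceil\lambda q\rceil$, the space $\cO/(s_1^a,\dots,s_d^a)$ is spanned by the products $bs^J$ with $b\in B$ and $0\le J_i<a$. So is its quotient $A/\fb^{[q]}$.

By Proposition~\ref{prop:min}(b) there are $w\in E^\times$ and $m_0$ with $wB\,dy\subset\omega_{m_0}$. For large $q$ we have $m_0+dm(a-1)\le m_0+\lambda dmq\le nq$. So all the forms $wbs^Jdy$ lie in $\omega_{nq}\otimes F$, and
\[
\omega\otimes F=\omega_{nq}\otimes F+\fb^{[q]}(\omega\otimes F).
\]
Applying the surjective map $C_q$ gives $\omega\otimes F=\omega_n\otimes F+\fb\,(\omega\otimes F)$. This is the first assertion, and the second follows from Proposition~\ref{prop:min}(d).
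\end{proof}

Put $c=d+2$ and $M=R_c$. For a point $x$ and an integer $t\ge1$ let
\[
M(x,t)=(M\otimes F)\cap\fm_x^t,
\]
and let $B(x,t)\subseteq X$ be the closed subscheme defined by the elements of $M(x,t)$. It contains $x$ and increases with $t$.

\begin{lemma}[propagation]\label{lem:prop}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Put $\delta=dy/\eta\in M$. If $f\in R_m\otimes F$ and $m<q$, then the coefficients in $f=\sum_If_I^qy^I$ satisfy $\delta f_I\in M\otimes F$.
\item $M$ generates the field $E$.
\item Let $\mu>m$ be an integer, and let $f\in R_m\otimes F$ satisfy $\ord_xf\ge\mu(t+d)$. Then $\ord_zf\ge\mu$ at every point $z$ of $B(x,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $m+d(q-1)+(d+1)\le(d+1)q$. So the form to which $C_q$ is applied in \eqref{eq:components} lies in $\omega_{(d+1)q}\otimes F$. Therefore $f_I\,dy\in\omega_{d+1}\otimes F\subseteq(M\otimes F)\eta$.

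(b) The field $k(M)$ contains $\delta$ and the $y_i$. By (a) it contains every $R_m$.

(c) Let $a=\lceil q/\mu\rceil$ and $g=f^a\in R_{am}\otimes F$. For large $q$ we have $am<q$. Since $\ord_xg\ge q(t+d)$, the inclusion \eqref{eq:pigeon} gives $g\in(\fm_x^t)^{[q]}$, and so $g_I\in\fm_x^t$ for all $I$. By (a), $\delta g_I\in M(x,t)$. Thus every $g_I$ vanishes at $z$, and $a\ord_zf=\ord_zg\ge q$. Now let $q\to\infty$.
\end{proof}

\section{A fibration with fibres of bounded degree}\label{sec:fib}

From now on $x$ denotes the point given by the inclusions $E\subseteq L\subseteq F$. Put
\[
N_1=(d+2)^{5d\,2^{d-1}},\qquad\text{so that}\qquad N(d)=N_1^2 .
\]

\begin{theorem}[bounded fibration]\label{thm:fib}
Let $p>N_1$. There is a stable subfield $E'\subset E$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $E/E'$ is a regular extension of transcendence degree $e\ge1$.
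\item Let $Z=\Spec(E\otimes_{E'}F)\subseteq X$ be the fibre through $x$. Let $\overline M$ be the image of $M\otimes F$ in $\cO(Z)$, and let $\overline Z\subseteq\PP(\overline M{}^\vee)$ be the closure of the image of $Z$. Then $\dim_F\overline M\le N_1$ and $\deg\overline Z\le N_1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $e(t)$ be the dimension of $B(z,t)$ at $z$. It does not depend on the point $z$, and it is non-decreasing in $t$. Put $t_0=(d+1)^3$ and $t_{j+1}=t_j(t_j+d)$.

\smallskip
Step 1: $e(t_0)\ge1$. Otherwise $d$ general elements $s_i$ of $M(x,t_0)$ form a system of parameters at $x$. Let $\lambda=(d+1)/t_0$. By \eqref{eq:pigeon}, $s_i^{\lceil\lambda q\rceil}\in(\fm_x^2)^{[q]}$. Moreover $\lambda dc=d(d+2)/(d+1)^2<1$. By Lemma~\ref{lem:interp}, $\omega_1\otimes F$ generates $1$-jets at $x$. This contradicts Proposition~\ref{prop:min}(e).

\smallskip
Step 2: the subvariety $Z$. The $d+1$ numbers $e(t_0),\dots,e(t_d)$ lie between $1$ and $d$, so $e(t_j)=e(t_{j+1})$ for some $j\le d-1$. Put $t=t_j$, $t'=t_{j+1}$ and $e=e(t)$. From $t_{i+1}+d\le(t_i+d)^2$ we get
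\begin{equation}\label{eq:tbound}
t+d\le(d+2)^{3\cdot2^{d-1}}.
\end{equation}
Let $Z$ be an $e$-dimensional irreducible component of $B(x,t)$ through $x$, with its reduced structure, and let $\fp\subset A$ be its ideal. Since $e(t')=e$, it is also a component of $B(x,t')$.

Let $z$ be a point of $Z$ lying on no other component of $B(x,t')$. Lemma~\ref{lem:prop}(c) with $\mu=t>c$ gives $M(x,t')\subseteq M(z,t)$, hence $B(z,t)\subseteq B(x,t')$. So every component of $B(z,t)$ through $z$ is contained in $Z$, and one of them has dimension $e$. Thus $Z$ is the only component of $B(z,t)$ through $z$.

All points are conjugate. Hence for every point $z$ of $X$ there is a unique component $Z_z$ of $B(z,t)$ through $z$, and
\begin{equation}\label{eq:fibres}
Z_x=Z,\qquad Z_z=Z\ \text{ for all points $z$ in a dense open subset of }Z.
\end{equation}
Define $\overline M$ and $\overline Z$ from this $Z$ as in (b). By Lemma~\ref{lem:prop}(b), $\cO(Z)$ is a localisation of $F[\overline M]$, so $\dim\overline Z=e$.

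\smallskip
Step 3: a stable thickening of $Z$. An infinitesimal group need not preserve the reduction of a stable subscheme. We therefore introduce the smallest stable thickening of $Z$, and show in Step~5 that it is reduced.

Let $G$ act diagonally on $E\otimes L$ and put $A_0=(E\otimes L)^G$. By (G3), $A=A_0\otimes_KF$. Call an $F$-subspace of $A$ \emph{$K$-rational} if it is spanned by elements of $A_0$. The spaces $R_m\otimes F$ are $K$-rational. So are the powers of $\fm_x$, because the multiplication map $E\otimes L\to L$ is equivariant. Let $\fq=(\fp\cap A_0)A$, and let $W\subseteq X$ be the subscheme it defines. Every $K$-rational subspace of $\fp$ lies in $\fq$. In particular $Z\subseteq W\subseteq B(x,t)$, so $Z$ is a component of $W$.

We have $\cO(W)=D\otimes_KF$ for the domain $D=A_0/(\fp\cap A_0)$. The group $\Aut(F/K)$, acting through the second factor, permutes the components of $W$ transitively and fixes $x$. So each component passes through $x$ and lies in $B(x,t)$. By \eqref{eq:fibres}, $Z$ is the only one. Let $\nu$ be the length of $W$ at its generic point.

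Put $m=dc+2$. By Lemma~\ref{lem:prop}(c), the $K$-rational space $(R_m\otimes F)\cap\fm_x^{(m+1)(t+d)}$ lies in $\fp$, hence in $\fq$. Since $m+1\le(d+2)^2$, the bound \eqref{eq:tbound} gives
\begin{equation}\label{eq:rank}
\dim_F\,(R_m\otimes F)|_W\ \le\ \bigl((m+1)(t+d)\bigr)^d\ \le\ N_1 .
\end{equation}
In particular $\dim\overline M\le N_1$.

\smallskip
Step 4: $\nu\deg\overline Z\le N_1$. Choose $s_1,\dots,s_{d-e}\in M(x,t)$ general, so that $Z$ is a component of their common zero locus. These functions vanish on $W$. Let $F_0\subset F$ be an algebraically closed subfield of finite transcendence degree over which $Z$ and the $s_i$ are defined. Let $v_1,\dots,v_e\in M\otimes F$ be linear combinations of a basis of $M$ whose coefficients are algebraically independent over $F_0$.

The linear space $v_1=\dots=v_e=0$ meets $\overline Z$ in $\deg\overline Z$ distinct points, each of them generic over $F_0$. So they are points of $Z$, and they lie on no other component of the zero locus of the $s_i$. At each of these points $z$, the functions $s_1,\dots,s_{d-e},v_1,\dots,v_e$ therefore form a system of parameters of $X$. The length of $\cO_{W,z}/(v_1,\dots,v_e)$ is at least the multiplicity of this parameter ideal, which is at least $\nu$ \cite[\S14]{Ma}.

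Let $\Phi\subseteq W$ be the disjoint union of the schemes $\Spec\cO_{W,z}/(v_1,\dots,v_e)$. All the $s_i$ and $v_i$ vanish on $\Phi$. Lemma~\ref{lem:interp}, with $\lambda=1$ and $n=dc+1$, shows that $R_{dc+2}\otimes F\to\cO(\Phi)$ is surjective. By \eqref{eq:rank},
\[
\nu\deg\overline Z\le\dim_F\cO(\Phi)\le N_1 .
\]

\smallskip
Step 5: $W=Z$. The fraction field $Q$ of $D$ is finitely generated over $K$. So it is purely inseparable, of finite degree $p^a$, over a separably generated extension $Q_s$ of $K$. The local ring of $W$ at its generic point has the form $Q\otimes_{Q_s}Q'$ for a field $Q'\supseteq Q_s$. It has dimension $p^a$ over $Q'$, so its length $\nu$ is a power of $p$. Since $\nu\le N_1<p$, we get $\nu=1$. Thus $Q\otimes_KF$ is generically reduced. This means that $Q/K$ is separable, and then $D\otimes_KF$ is reduced.

So $\fp=\fq$. Equivalently, $\fp$ is generated by a stable ideal $\fp_L$ of $E\otimes L$.

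\smallskip
Step 6: the base. Let $E'$ be the kernel of the equivariant $k$-linear map
\[
E\to(E\otimes L)/\fp_L,\qquad f\mapsto f\otimes1-1\otimes f .
\]
It is a stable subfield of $E$; it consists of the functions that are constant on $Z$.

Let $P\subseteq F$ be the smallest field of definition of the subspace $\fp\subset E\otimes F$. An element of $\Aut(F/k)$, acting on the second factor, preserves $\fp$ if and only if it fixes $P$ pointwise. By Step~5, $P\subseteq L$. Every automorphism fixing $E$ fixes $x$, and hence preserves $Z_x=Z$. So $P$ lies in the perfect closure of $E$. As $L/E$ is separable, $P\subseteq E$.

Let $z$ be a point of $Z$ with $Z_z=Z$, and write $z=\sigma\circ x$ with $\sigma\in\Aut(F/k)$. Then $\sigma(Z)=Z_z=Z$, so $z(f)=x(f)$ for all $f\in P$. By \eqref{eq:fibres} these points are dense in $Z$. Hence $P\subseteq E'$.

It follows that $\fp$ is generated by the proper ideal $\fp\cap(E\otimes E')$. By the definition of $E'$, this ideal contains the kernel of the multiplication map $E\otimes E'\to E$. That kernel is maximal, so the two ideals are equal, and $\cO(Z)=E\otimes_{E'}F$. This ring is a domain of transcendence degree $e$ over $F$, which proves (a). Part (b) was proved in Steps~3 and~4.
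\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{lemma}[unipotent actions in small degree]\label{lem:exp}
Let $\Gamma$ be a unipotent group scheme over $F$ acting linearly on a space $Y$ of dimension $\rho$. Suppose it preserves an integral closed subvariety $T\subseteq\PP(Y^\vee)$ of dimension $e$ and degree $\Delta$, and that $p>\rho\Delta$. Then for every $z\in T(F)$ there is an additive chain of length at most $e$ from $\Gamma$ to the stabiliser $\Gamma_z$.
\end{lemma}
\begin{proof}
In a suitable basis $\Gamma$ acts through the group $\mathbf U$ of unitriangular matrices. Let $\mathfrak n$ be its Lie algebra. The exponential and logarithm series, truncated below degree $p$, are inverse to each other on operators $\xi$ with $\xi^p=0$. So $\exp\colon\mathfrak n\to\mathbf U$ is an isomorphism of schemes.

Let $I\subseteq\Sym^\Delta Y$ be the space of forms of degree $\Delta$ vanishing on $T$. Cones over linear projections of $T$ show that $I$ defines $T$ as a set. Let $U\subseteq\mathbf U$ be the scheme-theoretic stabiliser of $I$. It contains the image of $\Gamma$.

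Let $R$ be an $F$-algebra and $\xi\in\mathfrak n\otimes_FR$, and let $\tilde\xi$ be the operator that $\xi$ induces on $\Sym^\Delta Y\otimes_FR$ as a derivation. Then $\tilde\xi^{\Delta(\rho-1)+1}=0$, and $\Delta(\rho-1)<p$. By the Leibniz formula, $\exp\xi$ acts on this module as $\exp\tilde\xi$. The operators $\tilde\xi$ and $\exp\tilde\xi$ are polynomials in each other, so one preserves $I\otimes_FR$ if and only if the other does. Hence $U$ is the exponential of a linear subspace of $\mathfrak n$. In particular $U$ is smooth and connected, and so it acts on $T$.

Choose a central series $1=U_0\subset\dots\subset U_n=U$ with factors $\Ga$. Let $U_z$ be the scheme-theoretic stabiliser of $z$. Each $U_zU_i$ is normal in $U_zU_{i+1}$. The quotient is a quotient of $\Ga$, so it is trivial or isomorphic to $\Ga$. The second case occurs $\dim U/U_z\le e$ times. Taking inverse images in $\Gamma$ gives the required chain.
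\end{proof}

\begin{theorem}[the lower bound]\label{thm:main}
Let $G$ be a finite unipotent group scheme and let $p>N(d)$. If $G$ has a separable compression of dimension $d$, then $\ell(G)\le d$.
\end{theorem}
\begin{proof}
For a stable subfield $E\subseteq L$, the group scheme $G_F$ acts on $\Spec(E\otimes F)$ through $E$. Let $\Gamma_E\subseteq G_F$ be the scheme-theoretic stabiliser of the point $x\colon E\subseteq F$. We claim:
\begin{quote}
if $L/E$ is separable and $\trdeg E\le d$, then there is an additive chain of length at most $\trdeg E$ from $G_F$ to $\Gamma_E$.
\end{quote}
We argue by induction on $\trdeg E$, noting that the function $N$ is increasing. If $\trdeg E=0$, then $E=k$ and $\Gamma_E=G_F$.

Otherwise take $E'$, $e$, $Z$, $\overline M$ and $\overline Z$ from Theorem~\ref{thm:fib}. The extension $L/E'$ is separable, since $L/E$ and $E/E'$ are. By induction there is an additive chain of length at most $\trdeg E-e$ from $G_F$ to $\Gamma_{E'}$. The group scheme $\Gamma_{E'}$ acts on the fibre $Z$. As $M$ is stable, it also acts linearly on $\overline M$ and preserves $\overline Z$. Since $M$ contains $1$ and generates $E$, the stabiliser in $\Gamma_{E'}$ of the image of $x$ in $\overline Z$ is $\Gamma_E$. Finally $\dim\overline M\cdot\deg\overline Z\le N(d)<p$. Lemma~\ref{lem:exp} gives an additive chain of length at most $e$ from $\Gamma_{E'}$ to $\Gamma_E$. This proves the claim.

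If $E$ is a separable compression of dimension $d$, then $\Gamma_E=1$. So $G_F$ has an additive chain to $1$ of length at most $d$. The chain and its homomorphisms are defined over a finitely generated $k$-subalgebra of $F$. Kernels commute with base change, so specialising at a $k$-point gives such a chain for $G$.
\end{proof}

\begin{remark}[where the hypotheses enter]\label{rem:where}
Separability makes $\omega$ a subspace of $\Omega^d_L$. This is what defines $\kappa$ and makes its degree negative. It is used once more in Step~6 of Theorem~\ref{thm:fib}. The first use cannot be avoided by this method, since inseparably unirational varieties can be of general type \cite{Shi}. The size of $p$ is used in Step~5 of Theorem~\ref{thm:fib} and in Lemma~\ref{lem:exp}. Sections~\ref{sec:min} and~\ref{sec:cartier} and Steps~1--4 are valid for every $p$.
\end{remark}

\section{The conjectures of Ledet and Tossici}\label{sec:LT}

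\subsection{Separable compressions}

\begin{theorem}\label{thm:LT}
Let $n\ge1$ and $p>N(n-1)$, and let $G$ be a finite commutative unipotent group scheme.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $n_V(G)\ge n$, then $\eds_k(G)\ge n$.
\item If $\ell(G)\le n$, then $\eds_k(G)=\ell(G)$, the least dimension of a smooth connected unipotent group containing $G$.
\item $\eds_k(\Z/p^n)=n$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, $\eds_k(G)\ge\min\{n,\ell(G)\}$. Together with Proposition~\ref{prop:envelope} this gives (a) and (b). For (c), note that $n_V(\Z/p^n)=\ell(\Z/p^n)=n$.
\end{proof}

For Witt vectors the statement takes the following form. As usual $\wp=\Fr-1$.

\begin{corollary}\label{cor:witt}
Let $p>N(n-1)$, let $s=(s_0,\dots,s_{n-1})$ be a Witt vector of indeterminates, and let $s'=s+\wp(u)$ with $u\in W_n(k(s))$. If the rank of the Jacobian matrix $(\partial s'_i/\partial s_j)$ equals $\trdeg k(s')$, then $s'_0,\dots,s'_{n-1}$ are algebraically independent.
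\end{corollary}
\begin{proof}
The hypothesis says that $k(s)/k(s')$ is separable. Write $s=\wp(z)$, with $\Z/p^n$ acting on $k(z)=k(W_n)$ by translation. The subfield $E=k(z+u)$ is a $\Z/p^n$-extension of $k(s')$, and $k(z)/E$ is separable. By Proposition~\ref{prop:envelope}(a), $k(z)$ is a separable compression, hence so is $E$. Now apply Theorem~\ref{thm:LT}(c).
\end{proof}

\subsection{Equality in the Lie algebra bound}

\begin{theorem}\label{thm:Lie}
Let $G$ be a finite unipotent group scheme, let $r=\dim\Lie G$, and let $p>N(r)$. Then
\[
\ed_k(G)\ge\min\{\ell(G),r+1\}.
\]
If $G$ is commutative, then moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ed_k(G)=r$ if and only if $G$ embeds in a smooth connected unipotent group of dimension $r$;
\item if $\ell(G)\le r+1$, then $\ed_k(G)=\ell(G)$;
\item if $n_V(G)\le r+1$, then $\ed_k(G)\ge n_V(G)$.
\end{enumerate}
\end{theorem}
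\begin{proof}
Let $E\subseteq L$ be any compression. The elements of $\Lie G$ act as derivations of $L$ which preserve $E$. Since $E$ is a torsor over $E^G$, we have $\Omega^1_{E/E^G}\cong E\otimes(\Lie G)^\vee$. So a basis of $\Lie G$ gives $r$ derivations of $E$ that are linearly independent over $E$, and $\trdeg E\ge r$, which is the bound of \cite{TV}.

If $\trdeg E=r$, these derivations form a basis of $\operatorname{Der}_k(E)$. They extend to $L$, so $L\otimes_E\Omega^1_E\to\Omega^1_L$ is injective and the compression is separable. Theorem~\ref{thm:main} then gives $\ell(G)\le r$. This proves the displayed inequality.

For commutative $G$, Proposition~\ref{prop:envelope} gives $r\le\ed_k(G)\le\ell(G)$ and $n_V(G)\le\ell(G)$, and it identifies $\ell(G)$ with the least dimension of a smooth connected unipotent group containing $G$. Statements (a)--(c) follow.
\end{proof}

\begin{remark}\label{rem:table}
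Each group in Table~\ref{tab:values} has $n_V=n$. This is clear in the first and last rows. In the other two, the Dieudonn\'e module has length $n$ and its submodules $\Ve^i\mathbb M(G)$ form a composition series. The groups in the first three rows have order $p^n$, and the last one is contained in $W_n$. So $\ell(G)=n$ in every row, and the conclusions are Theorems~\ref{thm:LT}(b) and~\ref{thm:Lie}(b).
\end{remark}

\section{Open questions}\label{sec:questions}

\begin{question}[small primes]
Does Theorem~\ref{thm:main} hold for every $p$, or at least for all $p$ above a bound independent of $d$?
\end{question}
We have made no attempt to optimise $N(d)$. For fixed $p$ and large $d$, the scheme $W$ in the proof of Theorem~\ref{thm:fib} still has bounded degree and multiplicity. It may be non-reduced, and then the base of the fibration need not be separably dominated by $V$.

\begin{question}[inseparable compressions]
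Is $\ed_k(G)=\eds_k(G)$ when $p$ is large compared with $\ell(G)$?
\end{question}
By Theorem~\ref{thm:LT}, a positive answer would prove the conjectures of Ledet and Tossici in large characteristic. By Corollary~\ref{cor:witt}, a counterexample to Ledet's conjecture in that range must be a family of rational functions whose Jacobian rank is smaller than its transcendence degree.

\begin{question}[the separable profile]
Suppose that the generic $\Z/p^n$-torsor, after an extension of its base field of degree $\delta$, descends to a subfield of transcendence degree $j$ over which the new base field is separable. Must $\delta\ge p^{n-j}$?
\end{question}
This is the separable form of the formula proposed in \cite[\S9]{Sh}. The case $j=1$ is proved there. Theorem~\ref{thm:LT} shows that $\delta>1$ whenever $j<n$ and $p>N(n-1)$.

\end{document}
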